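\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ov}{\overline}
\newcommand{\uq}{U_q(\widehat{\mathfrak{sl}}_2)}

\begin{document}

\title{Bar Involution and Macdonald Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Beck, Frenkel and Jing that, in the
basic representation of $\uq$, Macdonald polynomials with $t=q^2$ are bar
invariant and Kashiwara's form agrees with Macdonald's. One recursion for the
loop generators replaces the intertwining operators of the original argument.
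The theorem requires a bound, depending on the sector, on the largest part of
the partition. We prove it with the best possible bound, and show that the
published statement, which has no bound, is false. We then recover both
conclusions for all partitions and all sectors by correcting the
identification of a sector with the ring of symmetric functions beyond that
bound.
\end{abstract}
\maketitle

\section{Introduction.}

The canonical basis of Lusztig and Kashiwara \cite{Lu,Ka} is fixed, up to
signs, by a lattice, an involution and a bilinear form, all defined through
the Chevalley generators. The level one modules of $\uq$ also have a quite
different description \cite{FJ}. Their sum $\HH$ splits into sectors $\HH_n$,
$n\in\Z$, and each sector is a copy of the ring of symmetric functions built
on an extremal vector $v_n$. Beck, Frenkel and Jing discovered what the
involution and the form become in this picture. Their main result
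\cite[Propositions 10 and 13]{BFJ} says that the Macdonald polynomials
$P_\lambda=P_\lambda(q^2,q^4)$, placed in any sector and multiplied by suitable
powers of $q$, are bar invariant, and that their scalar products under
Kashiwara's form are those given by Macdonald's form. Their argument, the only
one we know, constructs intertwining operators for two coproducts, computes
their products and adjoints, and expands the results in Macdonald polynomials.

Here we give a proof without intertwiners. The positive Heisenberg generators
act on a sector as the derivatives $\partial/\partial p_k$. We show that these
derivatives commute with the bar involution on the common kernel of half of a
current. Since a homogeneous polynomial of positive degree is determined by
its derivatives, the involution must act on this kernel by $q\mapsto q^{-1}$ on
coefficients. The form is then read off from a symmetry of the loop
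presentation. The outcome is that
\begin{equation}\label{main}
\ov{P_\lambda v_n}=P_\lambda v_n,\quad
(P_\lambda v_n,P_\mu v_n)=\langle P_\lambda,P_\mu\rangle_{q^2,q^4}
\qquad\text{if }\lambda_1\le N=\max(n,1-n).
\end{equation}
About Macdonald polynomials we use only their definition and their symmetry
under inversion of the parameters.

The statements printed in \cite{BFJ} have no bound on $\lambda_1$, and in that
form they are false. In every sector both assertions fail for
$\lambda=(N+1,1)$, however the polynomials are rescaled. So the bound in
\eqref{main} cannot be raised. Two statements do hold without any bound, and we
prove both. First, Macdonald's form equals Kashiwara's once the bar involution
is applied to one argument of each. Second, the vectors in \eqref{main} extend,
by means of the Weyl group, to a basis $\mathbf P_{\lambda,n}$ of all of $\HH$
which is bar invariant and has Macdonald's scalar products. This gives the
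intermediate basis of \cite{BFJ} in every weight space.

Several ingredients come from earlier work. The recursion for root vectors
goes back to Damiani \cite{Da} and Beck \cite{Be}. That imaginary root vectors
are bar invariant modulo terms containing real root vectors is familiar from
the theory of affine PBW bases \cite{BCP,BN}. Proposition \ref{key} is a
statement of this kind, which we prove directly. The Shapovalov form was
computed from the Heisenberg generators by Brundan and Kleshchev \cite{BK}, and
its sesquilinear quantum version by Tsuchioka \cite{Ts}; Section 5 follows the
same idea. Lemma \ref{divided} is a variant of computations in
\cite[Section 7]{BFJ} and \cite{J}. The weight spaces lying entirely in the
range of \eqref{main} are those in which Leclerc and Miyachi \cite{LM} found
the canonical basis in the fermionic Fock space.

Sections 2 and 3 fix notation and list the results we quote. Section 4 treats
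the bar involution and Section 5 the form, which completes the proof of
\eqref{main}. Section 6 contains the counterexample and the extension to all
partitions. Section 7 draws the consequences for the canonical basis.

\section{Preliminaries.}

\subsection{The algebra}
Let $\FF=\Q(q^{1/2})$, $\A=\Z[q,q^{-1}]$, $[k]=(q^k-q^{-k})/(q-q^{-1})$ and
$x^{(k)}=x^k/[k]!$. Let $U$ be the $\FF$--algebra $\uq$, with generators
$E_i,F_i,K_i^{\pm1}$ $(i=0,1)$ subject to the quantum Serre relations and
\[
K_iE_jK_i^{-1}=q^{a_{ij}}E_j,\quad K_iF_jK_i^{-1}=q^{-a_{ij}}F_j,\quad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}}.
\]
Here the $K_i$ commute, $a_{ii}=2$ and $a_{01}=a_{10}=-2$. We adjoin a central
square root of $C=K_0K_1$. Let $U_\A$ be the $\A$--subalgebra generated by the
$E_i^{(k)}$, $F_i^{(k)}$ and $K_i^{\pm1}$.

\subsection{The involution and the form}
Let $\HH=V(\Lambda_0)\oplus V(\Lambda_1)$ be the sum of the two irreducible
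integrable highest weight modules of level one, with highest weight vectors
$v_0,v_1$. We call a map \emph{semilinear} if it is so with respect to
$q^{1/2}\mapsto q^{-1/2}$. The bar involution of $U$ is the semilinear
automorphism that fixes $E_i,F_i$ and inverts $K_i,C^{1/2}$. It acts on $\HH$ by
$\ov{uv_i}=\ov u\,v_i$ and preserves weight spaces.

Let $\rho$ be the linear anti--involution of $U$ that fixes $K_i,C^{1/2}$ and
has $\rho(E_i)=qK_iF_i$, $\rho(F_i)=qK_i^{-1}E_i$. Kashiwara's form \cite{Ka}
is the symmetric bilinear form on $\HH$ with
\[
(v_i,v_j)=\delta_{ij}\quad(i,j=0,1),\qquad (ux,y)=(x,\rho(u)y).
\]
Distinct weight spaces are orthogonal. Suppose that $E_i$ kills $w$ and $w'$,
and that $K_iw=q^lw$. From $E_iF_i^{(k)}w=[l-k+1]F_i^{(k-1)}w$ we get, for
$0\le k\le l$,
\begin{equation}\label{string}
(F_i^{(k)}w,F_i^{(k')}w')=\delta_{kk'}\,q^{-k(l-k)}
\frac{[l]!}{[k]!\,[l-k]!}\,(w,w').
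\end{equation}

\section{Realization by symmetric functions}

\subsection{Loop generators}
We use the conventions of \cite{BFJ}. By \cite{Dr,Be}, $U$ is presented by
generators $x_l^\pm$ $(l\in\Z)$, $a_k$ $(k\ne0)$, $K^{\pm1}$ and central
$C^{\pm1/2}$, with relations
\begin{gather}
[a_k,a_l]=\delta_{k,-l}\frac{k}{[2k]}\frac{C^k-C^{-k}}{q-q^{-1}},\qquad
Ka_k=a_kK,\qquad Kx_l^\pm=q^{\pm2}x_l^\pm K,\notag\\
x_{k+1}^\pm x_l^\pm-q^{\pm2}x_l^\pm x_{k+1}^\pm
=q^{\pm2}x_k^\pm x_{l+1}^\pm-x_{l+1}^\pm x_k^\pm,\notag\\
[a_k,x_l^\pm]=\pm C^{\mp|k|/2}x_{k+l}^\pm,\label{ax}\\
(q-q^{-1})[x_k^+,x_l^-]=C^{(k-l)/2}\psi_{k+l}-C^{(l-k)/2}\varphi_{k+l}.
\label{xx}
\end{gather}
The elements $\psi_k$ and $\varphi_{-k}$ vanish for $k<0$, and
\begin{align*}
\sum_{k\ge0}\psi_kz^k&=K\exp\Bigl(\sum_{k\ge1}\frac{q^{2k}-q^{-2k}}k
a_kz^k\Bigr),\\
\sum_{k\ge0}\varphi_{-k}z^k&=K^{-1}\exp\Bigl(-\sum_{k\ge1}
\frac{q^{2k}-q^{-2k}}ka_{-k}z^k\Bigr).
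\end{align*}
The two sets of generators are related by
\[
K_1=K,\quad E_1=x_0^+,\quad F_1=x_0^-,\quad E_0=x_1^-K^{-1},\quad
F_0=Kx_{-1}^+.
\]
Inspection of the relations gives the standard semilinear anti--automorphism
\begin{equation}\label{Omega}
\Omega:\quad x_l^\pm\mapsto x_{-l}^\mp,\quad a_k\mapsto a_{-k},\quad
K\mapsto K^{-1},\quad C^{1/2}\mapsto C^{-1/2}.
\end{equation}
Note that $\Omega(E_i)=F_i$ for $i=0,1$.

\subsection{The sectors}
By \cite{FJ}, $\HH=\bigoplus_{n\in\Z}\HH_n$, where
$\HH_n=\FF[a_{-1},a_{-2},\dots]e_n$ and $e_0=v_0$, $e_1=v_1$. On $\HH_n$ we have
$C^{1/2}=q^{1/2}$ and $K=q^n$. For $k>0$ the element $a_{-k}$ acts by
multiplication, and $a_k$ acts as
$k(q^k+q^{-k})^{-1}\partial/\partial a_{-k}$. The current
$X^\pm(z)=\sum_lx_l^\pm z^{-l-1}$ sends $g(a_{-k})e_n$ to
\begin{equation}\label{FJ}
z^{\pm n}\exp\Bigl(\pm\sum_{k\ge1}\frac{q^k+q^{-k}}kq^{\mp k/2}a_{-k}z^k\Bigr)\,
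g(a_{-k}\mp q^{\mp k/2}z^{-k})\,e_{n\pm2}.
\end{equation}
Put $\deg a_{-k}=k$. The part $\HH_{n,d}$ of $\HH_n$ of degree $d$ is the weight
space of weight $\Lambda_0+\frac n2\alpha_1-(\lfloor n^2/4\rfloor+d)\delta$.

To the sector $n$ we attach a sign and the following data:
\[
\begin{array}{c|cccccc}
 &\text{sign}&N&n'&E&E'&F\\ \hline
n\ge1&+&n&-n&E_1&E_0&F_1\\
n\le0&-&1-n&2-n&E_0&E_1&F_0
\end{array}
\]
For the copy of $U_q(\mathfrak{sl}_2)$ containing $E$ and $F$, the vector $e_n$
is a highest weight vector of weight $N$. The corresponding simple reflection
carries the weight of $\HH_{n,d}$ to that of $\HH_{n',d}$. The map $n\mapsto n'$
changes the sign and raises $N$ by one. It arranges $\Z$ in the two chains
$0,2,-2,4,\dots$ and $1,-1,3,-3,\dots$. Starting from $v_0$ and $v_1$, define
the extremal vectors $v_n\in\FF e_n$ by $v_{n'}=F^{(N)}v_n$. By induction and
\eqref{string},
\begin{equation}\label{extremal}
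\ov{v_n}=v_n,\qquad (v_n,v_n)=1.
\end{equation}

\subsection{Macdonald polynomials}
Let $\Sym=\FF[p_1,p_2,\dots]$ be the ring of symmetric functions in
$t_1,t_2,\dots$. Let $f\mapsto\ov f$ be its semilinear automorphism fixing the
power sums $p_k$, and put $\partial_k=k\,\partial/\partial p_k$. Macdonald's
form with parameters $(q^2,q^4)$ is the bilinear form for which
$\langle f,1\rangle$ is the constant term of $f$ and
\begin{equation}\label{mac}
\langle f,p_kg\rangle=\frac{1-q^{2k}}{1-q^{4k}}\langle\partial_kf,g\rangle
=\frac{\langle\partial_kf,g\rangle}{1+q^{2k}}.
\end{equation}
The $P_\lambda=P_\lambda(q^2,q^4)$ form the orthogonal basis in which
$P_\lambda-m_\lambda$ is a combination of monomial symmetric functions $m_\mu$
with $\mu<\lambda$ in dominance order. They satisfy
$\ov{P_\lambda}=P_\lambda$ \cite[VI (4.7), (4.14)]{Ma}. We write
$\langle P_\lambda,P_\lambda\rangle=b_\lambda^{-1}$.

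Let $\Sym^{\le N}$ be the space of symmetric functions of degree at most $N$ in
each variable. It has the basis $m_\lambda$, $\lambda_1\le N$. By triangularity
the $P_\lambda$ with $\lambda_1\le N$ are also a basis, as are the Schur
functions $s_\lambda$ with $\lambda_1\le N$. Adjoining a variable $u$ is the
substitution $p_k\mapsto p_k+u^k$, which commutes with every $\partial_j$. Hence
$\Sym^{\le N}$ is stable under the $\partial_j$.

\begin{defn}
Let $f\mapsto f^\pm$ be the algebra isomorphisms
$\Sym\to\FF[a_{-1},a_{-2},\dots]$ with
\[
p_k^+=(-1)^{k-1}q^{k/2}a_{-k},\qquad p_k^-=(-1)^kq^{5k/2}a_{-k}=-q^{2k}p_k^+.
\]
We write $fv_n$ for $f^\pm v_n$, the sign being that of the sector $n$.
\end{defn}

These are the substitutions of \cite[Proposition 10]{BFJ}, and \eqref{vn} below
shows that the $v_n$ are normalized as they are there. The further factor
$q^{\mp\Delta}$ in that proposition equals $1$ when $\lambda_1\le N$.

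\section{The bar action on Macdonald polynomials}

Fix a sector $n$, and let $\pm$ be its sign. For $k\ge1$ put
\begin{align*}
D_k^+&=(-1)^{k-1}(q^k+q^{-k})C^{-k/2}a_k,& y_k^+&=x_k^-K^{-1},\\
D_k^-&=-q^{-2k}D_k^+,& y_k^-&=(q^2C)^{1-k}x_{k-1}^+.
\end{align*}
We drop the superscript when it is the sign of the sector. The normalization is
chosen so that $D_k(fv_n)=(\partial_kf)v_n$. Put $\xi=\pm(q-q^{-1})$ and
\begin{equation}\label{theta}
\theta(z)=\sum_{k\ge0}\theta_kz^k
=\exp\Bigl(\pm\sum_{k\ge1}(-1)^{k-1}\frac{q^k-q^{-k}}kD_kz^k\Bigr).
\end{equation}

\begin{lem}\label{recursion}
We have $y_1=E'$ and, for $k\ge1$,
\begin{equation}\label{rec}
[2]\,y_{k+1}=y_kD_1-D_1y_k,\qquad \theta_k=\xi\,(Ey_k-q^{\pm2}y_kE).
\end{equation}
\end{lem}

\begin{proof}
The first relation in \eqref{rec} is \eqref{ax} for $a_1$. For the second, note
that $\theta_k^+=C^{-k/2}\psi_kK^{-1}$ and $\theta_k^-=q^{-2k}\theta_k^+$. Moving
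$K^{-1}$ to the right gives
\begin{align*}
E_1y_k^+-q^2y_k^+E_1&=[x_0^+,x_k^-]K^{-1},\\
E_0y_k^--q^{-2}y_k^-E_0&=-q^{-2k}C^{1-k}[x_{k-1}^+,x_1^-]K^{-1}.
\end{align*}
Now apply \eqref{xx}.
\end{proof}

Since $\theta_1=\xi D_1$, the case $k=1$ gives
\begin{equation}\label{D1}
D_1=EE'-q^{\pm2}E'E,\qquad\text{hence}\qquad \ov{D_1}=D_1+[2]\,\xi\,E'E.
\end{equation}
In particular $\ov{D_1}$ and $D_1$ agree on the kernel of $E$.

\begin{lem}\label{kernel}
The space $W=\Sym^{\le N}v_n$ is killed by $E$ and is stable under the bar
involution.
\end{lem}

\begin{proof}
Let $\EE(z)=\sum_j\EE_jz^{-j-1}$ be $X^+(z)$ if $n\ge1$, and $zX^-(z)K^{-1}$ if
$n\le0$. Thus $\EE_0=E$. Formula \eqref{FJ} reads
\begin{equation}\label{current}
\EE(z)\,fv_n=z^N\,\Gamma(z)\,f(u,t_1,t_2,\dots)\,v_{n\pm2},
\end{equation}
with $u=-1/z$ in the first case and $u=-q^3/z$ in the second. Here
$\Gamma(z)\in\Sym[[z]]$ has a nonzero scalar as its constant term, so it is
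invertible. Therefore \eqref{current} is free of negative powers of $z$ exactly
when $f\in\Sym^{\le N}$. In other words, $W$ is the common kernel in $\HH_n$ of
the $\EE_j$, $j\ge0$.

By \eqref{ax}, $[D_1,\EE_j]$ is a nonzero multiple of $\EE_{j+1}$, so for
$j\ge0$ the operator $\EE_j$ is a combination of the $D_1^{j-i}ED_1^i$. As $W$
is stable under $D_1$, it follows that
\[
W=\{w\in\HH_n:\ ED_1^jw=0\text{ for all }j\ge0\}.
\]
For $w\in W$, \eqref{D1} gives $\ov{D_1}^{\,j}w=D_1^jw\in\ker E$. Applying the
bar involution we get $ED_1^j\ov w=0$ for all $j$, so $\ov w\in W$.
\end{proof}

\begin{prop}\label{key}
For all $k\ge1$, the elements $\ov{D_k}$ and $D_k$ agree on $W$.
\end{prop}

\begin{proof}
The space $W$ is stable under the $D_k$ and the $\theta_k$, and so, by Lemma
\ref{kernel}, under their bar conjugates. Since $\theta_j$ commutes with $D_1$,
the element $\ov{\theta_j}$ commutes with $\ov{D_1}$, and hence with $D_1$ on
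$W$. For $w\in W$ and $k\ge1$, \eqref{rec} gives
\begin{equation}\label{onW}
\theta_kw=\xi Ey_kw,\qquad \ov{\theta_k}\,w=-\xi E\,\ov{y_k}\,w.
\end{equation}
We claim that
\begin{equation}\label{claim}
\ov{y_k}\,w=\sum_{j=0}^{k-1}y_{k-j}\,\ov{\theta_j}\,w\qquad(w\in W).
\end{equation}
For $k=1$ this holds because $y_1=E'$. If it holds for $k$, then \eqref{rec},
\eqref{D1} and \eqref{onW} give
\begin{align*}
[2]\,\ov{y_{k+1}}\,w
&=\ov{y_k}\,D_1w-D_1\ov{y_k}\,w-[2]\,\xi\,E'E\,\ov{y_k}\,w\\
&=\sum_{j=0}^{k-1}(y_{k-j}D_1-D_1y_{k-j})\,\ov{\theta_j}\,w
+[2]\,y_1\ov{\theta_k}\,w
=[2]\sum_{j=0}^{k}y_{k+1-j}\,\ov{\theta_j}\,w.
\end{align*}
This proves the claim.

Apply $\xi E$ to \eqref{claim}. By \eqref{onW} we obtain
$\sum_{j=0}^k\theta_{k-j}\ov{\theta_j}\,w=0$ for $k\ge1$. Thus
$\sum_k\ov{\theta_k}z^k=\theta(z)^{-1}$ in $\operatorname{End}(W)[[z]]$. Take
logarithms and use \eqref{theta}. Since the bar involution changes the sign of
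$q^k-q^{-k}$, the result is $\ov{D_k}=D_k$ on $W$.
\end{proof}

\begin{thm}\label{bar}
If $f\in\Sym^{\le N}$, then $\ov{fv_n}=\ov f\,v_n$. In particular
$P_\lambda v_n$ is bar invariant whenever $\lambda_1\le N$.
\end{thm}

\begin{proof}
We may take $f$ homogeneous and use induction on its degree $d$. The case $d=0$
is \eqref{extremal}. Let $d>0$ and write $\ov{fv_n}=gv_n$, where $g$ is
homogeneous of degree $d$. By Proposition \ref{key} and the induction
hypothesis,
\[
(\partial_kg)v_n=D_k\ov{fv_n}=\ov{D_k(fv_n)}=\ov{(\partial_kf)v_n}
=(\partial_k\ov f)v_n
\]
for all $k$. Hence $g=\ov f$.
\end{proof}

\section{Comparison of Kashiwara's and Macdonald's forms}

\begin{thm}\label{form}
For every sector $n$ and all $f,g\in\Sym$,
\begin{equation}\label{twisted}
(\ov{fv_n},\,gv_n)=\langle\ov f,g\rangle.
\end{equation}
If $f\in\Sym^{\le N}$, then $(fv_n,gv_n)=\langle f,g\rangle$. In particular
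$(P_\lambda v_n,P_\mu v_n)=\delta_{\lambda\mu}b_\lambda^{-1}$ whenever
$\lambda_1\le N$.
\end{thm}

\begin{proof}
Let $M=E_{i_1}\cdots E_{i_{2k}}$ contain each of $E_0,E_1$ exactly $k$ times.
Then
\[
\rho(M)=q^{2k}K_{i_{2k}}F_{i_{2k}}\cdots K_{i_1}F_{i_1}=C^k\,\Omega(M),
\]
because moving the $K$'s to the left contributes
$q^{2k(k-1)-2k^2}=q^{-2k}$. By Lemma \ref{recursion}, \eqref{D1} and
\eqref{theta}, $D_k$ is a linear combination of such monomials. The maps
$x\mapsto\rho(\ov x)$ and $\Omega$ are both semilinear, so
$\rho(\ov{D_k})=C^k\Omega(D_k)$. By \eqref{Omega} this element acts on $\HH$ as
multiplication by $(1+q^{2k})p_k^\pm$. Therefore
\[
(1+q^{2k})\,(\ov{fv_n},\,p_kgv_n)=(\ov{D_k}\;\ov{fv_n},\,gv_n)
=(\ov{(\partial_kf)v_n},\,gv_n).
\]
This is the recursion \eqref{mac}. For $g=1$, \eqref{twisted} follows from
\eqref{extremal} and the orthogonality of weight spaces. So \eqref{twisted}
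holds for all $g$. For the second assertion, replace $f$ by $\ov f$ and use
Theorem \ref{bar}.
\end{proof}

This completes the proof of \eqref{main}. For the positive sectors,
\cite[Proposition 13(a)]{BFJ} gives the norms with parameters
$(q^{-2},q^{-4})$, which multiplies them by $q^{2|\lambda|}$. A direct check
confirms the normalization above. By \eqref{FJ} we have
$F_0F_1v_1=[2]\,p_1v_1$, and by \eqref{string} the scalar square of this vector
is $q^{-1}[2]$. Thus $(p_1v_1,p_1v_1)=1/(1+q^2)$.

\section{Partitions with a large part}

\subsection{A counterexample}
The proofs in \cite{BFJ} first treat partitions that are small relative to the
sector, and then remove this restriction. The next result shows that the second
step cannot be repaired. Its smallest instances are $P_{(2,1)}v_0$ and
$P_{(2,1)}v_1$.

\begin{prop}\label{counter}
Let $n$ be any sector, $\lambda=(N+1,1)$ and $w=P_\lambda v_n$. Then $\ov w$ is
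not a multiple of $w$, and $(w,P_\mu v_n)\ne0$ for some $\mu\ne\lambda$.
\end{prop}

\begin{proof}
Every $\mu<\lambda$ has $\mu_1\le N$. So $P_\lambda(u,t_1,t_2,\dots)$ equals
$u^{N+1}p_1$ plus terms of lower degree in $u$. By \eqref{current},
$\EE_1w=0$ and $Ew=\gamma\,p_1v_{n\pm2}$ for some scalar $\gamma\ne0$. Since
$[D_1,E]$ is a multiple of $\EE_1$, we get
$ED_1w=D_1Ew=\gamma\,v_{n\pm2}$. Also $E^2w=0$, by Lemma \ref{kernel} for the
sector $n\pm2$. Substituting $D_1=EE'-q^{\pm2}E'E$ gives
\[
E^2E'w=(1+q^{\pm2})\,EE'Ew\ne0.
\]
If $\ov w$ were a multiple of $w$, the bar involution would give the same
identity with $q^{\mp2}$ in place of $q^{\pm2}$. This is impossible.

By \eqref{twisted}, the bases $\{\ov{P_\mu v_n}\}$ and $\{P_\mu v_n\}$ of $\HH_n$
are dual up to nonzero scalars. So a vector of $\HH_n$ orthogonal to all
$P_\mu v_n$ with $\mu\ne\lambda$ is a multiple of $\ov w$, and $w$ is not such a
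vector.
\end{proof}

\subsection{Divided powers}
To reach all partitions we compare the sectors $n$ and $n'$. Write $f\{c_k\}$
for the image of $f\in\Sym$ under $p_k\mapsto c_k$. For a symmetric Laurent
series $g$ in $z_1,\dots,z_r$, let $I_r(g)$ be the constant term of
$\frac1{r!}\,g\prod_{i\ne j}(1-z_i/z_j)$. We use the following classical facts
\cite[I.3--I.5 and III (1.4)]{Ma}, in which $z=(z_1,\dots,z_r)$:
\begin{gather}
\exp\Bigl(\sum_{k\ge1}\frac{c_k\,p_k(z)}k\Bigr)
=\sum_{\ell(\mu)\le r}s_\mu\{c_k\}\,s_\mu(z),\label{cauchy}\\
s_\lambda\{p_k-c_k\}=\sum_{\mu'\subset\lambda}(-1)^{|\mu|}
s_{\lambda/\mu'}\,s_\mu\{c_k\},\label{skew}\\
I_r\bigl(s_\mu(z)s_\nu(z^{-1})\bigr)=\delta_{\mu\nu}
\qquad(\ell(\mu),\ell(\nu)\le r),\label{weyl}\\
\sum_{\sigma\in\mathfrak S_r}\sigma\Bigl(\prod_{i<j}
\frac{z_i-q^{\pm2}z_j}{z_i-z_j}\Bigr)=q^{\pm\binom r2}[r]!.\label{HL}
\end{gather}

\begin{lem}\label{divided}
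For all $n,l\in\Z$, $r\ge1$, $f\in\Sym$ and either sign,
\[
(x_l^\mp)^{(r)}f^\pm e_n=(-q^{\pm1})^{\binom r2}\,
I_r\bigl((z_1\cdots z_r)^{l+r\mp n}\,G\bigr)\,e_{n\mp2r},
\]
where
\[
G=\exp\Bigl(\sum_{k\ge1}\frac{p_k^\pm-p_k^\mp}k\,p_k(u^{-1})\Bigr)\,
f\{p_k^\pm-p_k(u)\}.
\]
Here $u_i=-q/z_i$ for the upper sign, and $u_i=-q^2/z_i$ for the lower sign.
\end{lem}

\begin{proof}
Applying \eqref{FJ} $r$ times gives
\[
X^\mp(z_1)\cdots X^\mp(z_r)f^\pm e_n=(z_1\cdots z_r)^{\mp n}
\prod_{i<j}(z_i-z_j)(z_i-q^{\pm2}z_j)\;G\,e_{n\mp2r}.
\]
Multiply by $(z_1\cdots z_r)^{l+1}$, average over $\mathfrak S_r$ using
\eqref{HL}, and take the constant term. It remains to note that
\[
\prod_{i<j}(z_i-z_j)^2=(-1)^{\binom r2}(z_1\cdots z_r)^{r-1}
\prod_{i\ne j}(1-z_i/z_j).\qedhere
\]
\end{proof}

\begin{prop}\label{reflection}
If $f\in\Sym^{\le N}$, then $F^{(N)}(fv_n)=fv_{n'}$.
\end{prop}

\begin{proof}
Let $f=s_\lambda$ with $\lambda_1\le N$. Use Lemma \ref{divided} with the sign of
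the sector and $r=N$, taking $l=0$ if $n\ge1$ and $l=-1$ if $n\le0$. In both
cases $l+r\mp n=0$. Every $\mu$ in \eqref{skew} has $\ell(\mu)\le\lambda_1\le N$,
so \eqref{cauchy}--\eqref{weyl} give
\[
I_N(G)=\sum_{\mu'\subset\lambda}(-1)^{|\mu|}s_{\lambda/\mu'}^\pm\,
s_\mu\{p_k^\pm-p_k^\mp\}=s_\lambda^\mp.
\]
For $n\le0$ we have $F_0^{(N)}=q^{2N}(x_{-1}^+)^{(N)}$ on $\HH_n$. Thus
$F^{(N)}f^\pm e_n=c\,f^\mp e_{n'}$, where $c=(-q)^{\binom N2}$ if $n\ge1$, and
$c=(-q)^{2N-\binom N2}$ if $n\le0$. Since $c$ does not depend on $f$ and
$v_{n'}=F^{(N)}v_n$, the proposition follows.
\end{proof}

Multiplying the constants $c$ along the two chains gives, for $m\ge0$ and
$i=0,1$,
\begin{equation}\label{vn}
v_{2m+i}=(-q)^{m(m+1+i)}e_{2m+i},\qquad v_{-2m+i}=(-q)^{3m(m-i)}e_{-2m+i}.
\end{equation}
These are the vectors denoted $v_{m,i}$ and $v_{-m,i}$ in \cite{BFJ}.

\subsection{The theorem for all partitions}
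Decompose $\HH$ into strings for $E$ and $F$. Define a linear map $S$ by
$S(F^{(k)}w)=F^{(l-k)}w$, where $w$ is a highest weight vector of weight $l$ for
this copy of $U_q(\mathfrak{sl}_2)$ and $0\le k\le l$. This is the linear form of
Kashiwara's reflection of a crystal. The map $S$ commutes with the bar
involution, because $\ov w$ is again a highest weight vector of weight $l$. It
preserves the form by \eqref{string}, and it restricts to bijections
$S_n:\HH_n\to\HH_{n'}$ which preserve the degree. By Lemma \ref{kernel} and
Proposition \ref{reflection},
\begin{equation}\label{Sn}
S_n(fv_n)=fv_{n'}\qquad(f\in\Sym^{\le N}).
\end{equation}

\begin{thm}\label{all}
There is a unique family of linear isomorphisms $\iota_n:\Sym\to\HH_n$ such that
$S_n\iota_n=\iota_{n'}$ and $\iota_nf=fv_n$ for $f\in\Sym^{\le N}$. For all
sectors $n$ and all partitions $\lambda,\mu$, the vectors
$\mathbf P_{\lambda,n}=\iota_nP_\lambda$ satisfy
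\[
\ov{\mathbf P_{\lambda,n}}=\mathbf P_{\lambda,n},\qquad
(\mathbf P_{\lambda,n},\mathbf P_{\mu,n})=\delta_{\lambda\mu}\,b_\lambda^{-1}.
\]
\end{thm}

\begin{proof}
Put $n_0=n$ and $n_{r+1}=n_r'$. Given $f$, choose $r$ with
$f\in\Sym^{\le N+r}$. The two conditions force
\[
\iota_nf=S_{n_0}^{-1}\cdots S_{n_{r-1}}^{-1}(fv_{n_r}).
\]
By \eqref{Sn} this vector does not depend on $r$, so the formula defines maps
satisfying both conditions. Taking $r=d$ shows that $\iota_n$ maps the symmetric
functions of degree $d$ bijectively onto $\HH_{n,d}$. The last assertion follows
from Theorems \ref{bar} and \ref{form} in the sector $n_r$, since each $S_{n_j}$
respects the involution and the form.
\end{proof}

\section{The transition matrix to the canonical basis}

Recall the characterization of the canonical basis \cite{Ka},
\cite[Chapter 19]{Lu}: a vector $b$ of $\HH_\A=U_\A v_0\oplus U_\A v_1$ belongs
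to it up to sign if and only if $\ov b=b$ and $(b,b)\in1+q^{-1}\Z[q^{-1}]$. Fix
a weight space $\HH_{n,d}$. Let $B=(B_j)$ be its canonical basis, and let
$B^*=(B_j^*)$ be the dual basis for Kashiwara's form. With $\lambda$ running over
the partitions of $d$, define matrices $A$ and $D$ by
\[
B_j=\sum_\lambda A_{\lambda j}\,\mathbf P_{\lambda,n},\qquad
D=\operatorname{diag}(b_\lambda^{-1}).
\]

Let $\Sym_\A$ be the $\A$--span of the Schur functions. The integral Macdonald
polynomial is $J_\lambda=c'_\lambda b_\lambda P_\lambda$, where
$c'_\lambda=\prod_{s\in\lambda}(1-q^{2a(s)+4l(s)+2})$ and $a(s)$, $l(s)$ are the
arm and leg lengths of the square $s$. By the integrality theorem \cite{GT},
$J_\lambda\in\Sym_\A$. We use this only in part (3) below.

\begin{prop}
\begin{enumerate}
\item The matrices $A$ and $q^dD$ are bar invariant, and
\[
b_\lambda\mathbf P_{\lambda,n}=\sum_jA_{\lambda j}B_j^*,\qquad B=A^tDA\,B^*.
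\]
\item If $d\le N$, the matrices $A$ of $\HH_{n,d}$ and $\HH_{n',d}$ agree up to
the order and the signs of their columns.
\item For all $\lambda$ and $n$, the vector $J_\lambda v_n$ is an $\A$--linear
combination of dual canonical basis vectors. In particular
$c'_\lambda A_{\lambda j}\in\A$ if $\lambda_1\le N$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The matrix $A$ relates two bar invariant bases. By \eqref{mac},
$q^d\langle f,g\rangle$ is bar invariant when $f,g$ are bar invariant of degree
$d$, and this applies to $f=g=P_\lambda$. Theorem \ref{all} gives
$(b_\lambda\mathbf P_{\lambda,n},B_j)=A_{\lambda j}$ and
$(B_i,B_j)=(A^tDA)_{ij}$, which are the two formulas.

(2) If $d\le N$, then $E$ kills $\HH_{n,d}$, so $S_n=F^{(N)}$ on this space.
Hence $S_n$ respects the lattice as well as the involution and the form. It
therefore carries the canonical basis of $\HH_{n,d}$ to that of $\HH_{n',d}$, up
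to signs. It also carries $\mathbf P_{\lambda,n}$ to $\mathbf P_{\lambda,n'}$.

(3) Since $s_\lambda^-=(-q^2)^{|\lambda|}s_{\lambda'}^+$, the two images
$\Sym_\A^\pm$ coincide. By \eqref{weyl}, $I_r$ takes integer values on symmetric
Laurent polynomials with integer coefficients. So Lemma \ref{divided}, together
with \eqref{cauchy}, \eqref{skew} and \eqref{vn}, shows that
$\mathcal L=\bigoplus_n\Sym_\A v_n$ is stable under $U_\A$, a fact due to Jing
\cite{J}. As $\rho$ preserves $U_\A$, we obtain
\[
(\mathcal L,\HH_\A)\subset(\mathcal L,v_0)+(\mathcal L,v_1)=\A.
\]
Thus $(J_\lambda v_n,B_j)\in\A$. When $\lambda_1\le N$, this scalar product is
$c'_\lambda A_{\lambda j}$ by (1).
\end{proof}

We have not addressed the remaining assertions about lattices in
\cite[Sections 7 and 8]{BFJ}, or the positivity conjecture made there. In view
of Proposition \ref{counter}, the natural setting for that conjecture is the
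range $d\le N$, where $\mathbf P_{\lambda,n}=P_\lambda v_n$ for every partition
$\lambda$ of $d$.

\end{document}
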